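\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\SFF}{\mathrm{SFF}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Res}{Res}

\title{\textsc{Spectral form factors from non-orientable Kontsevich volumes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-orientable Kontsevich volumes $V_{g,n}$, defined for any Dyson index $\beta>0$ by the loop equations of the Airy curve, and the genus expansion of the spectral form factor built from them. For $\beta=1$, individual terms of this expansion diverge in the late-time scaling limit. It has been conjectured that their sum nevertheless tends to the form factor of the Gaussian orthogonal ensemble. We prove this conjecture, by showing that the expansion converges and summing it in closed form. For every $\beta$ we prove convergence, and we obtain the form factor of the $\mathrm{Sine}_\beta$ process after averaging over an arbitrarily short window of rescaled time. We also prove, for all genera and all $\beta$, cancellations among the coefficients of $V_{g,2}$ that had been observed in low genus.
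\end{abstract}

\section{Introduction}

This paper compares two descriptions of a two-point function. The first is geometric: it is a sum of volumes of moduli spaces over the topologies of a surface, orientable or not. The second is probabilistic, and comes from the local statistics of the eigenvalues of a large random matrix. We will show that the sum over topologies converges, and that at late times it reproduces the eigenvalue statistics.

\subsection{The non-orientable Kontsevich volumes}

We fix $\beta>0$ and put $\alpha=2/\beta$ and $b=\alpha-1$. The genus $g$ runs over $\{0,\frac12,1,\ldots\}$, the number of boundaries is $n\geq1$, and $\chi=2g-2+n$. Write $I=(x_2,\ldots,x_n)$, and let $I_j$ be $I$ with $x_j$ removed. For a family of functions $W=(W_{g,n})$ and a kernel $c$, set
\begin{equation}\label{L}
\begin{split}
\mathscr L_{g,n}[W;c](x,I)={}&W_{g-1,n+1}(x,x,I)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=I}}W_{g_1,1+|J_1|}(x,J_1)\,W_{g_2,1+|J_2|}(x,J_2)\\
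&-b\,\partial_xW_{g-\frac12,n}(x,I)+\alpha\sum_{j=2}^n\partial_{x_j}\Big[c(x-x_j)\big(W_{g,n-1}(x,I_j)-W_{g,n-1}(x_j,I_j)\big)\Big].
\end{split}
\end{equation}
The prime excludes factors $W_{0,1}$, and terms of negative genus vanish. The Airy correlators are functions of $z_i=\sqrt{x_i}$, defined by induction on $\chi$:
\begin{equation}\label{airy}
W_{0,1}=-\frac{z_1}{2},\qquad z_1W_{g,n}=\mathscr L_{g,n}[W;1/x]\quad(\chi\geq0).
\end{equation}
Up to the sign $(-1)^n$, this is the recursion \cite[(2.21)]{WTHUR}, with the contour closed on the right. For $\chi\geq0$, the volumes $V_{g,n}$ and the partition functions $Z_{g,n}$ are defined by
\begin{equation}\label{defVZ}
W_{g,n}=\int V_{g,n}(L)\prod_{i=1}^n\frac{e^{-z_iL_i}}{2z_i}\,L_i\,\dd L_i,\qquad
Z_{g,n}(s)=\int V_{g,n}(L)\prod_{i=1}^n\frac{e^{-L_i^2/4s_i}}{\sqrt{4\pi s_i}}\,L_i\,\dd L_i .
\end{equation}
Here $\Re s_i>0$, and $V_{g,n}\prod_iL_i\dd L_i$ is understood as a measure on $[0,\infty)^n$, see Lemma~\ref{pos}. Thus $W_{g,n}(x)$ is the Laplace transform of $Z_{g,n}(s)$. We also put
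\[
\rho(E)=\frac{\sqrt E}{2\pi},\qquad Z_{0,1}(s)=\int_0^\infty e^{-sE}\rho(E)\,\dd E .
\]

For $\beta=2$, the $V_{g,n}$ are Kontsevich's volumes of moduli spaces of metric ribbon graphs \cite{Kon}. For $\beta=1$ they include non-orientable graphs, and they are the amplitudes of non-orientable topological gravity \cite{SSYY,Sta,WTHUR}. General $\beta$ is studied in \cite{WLDUR}, and a geometric theory of such refined volumes is developed in \cite{CGGO}. For example,
\[
V_{1,1}=\frac{(1+b+5b^2)L_1^2}{48},\qquad V_{\frac12,2}=\frac{\alpha b}{2}\max(L_1,L_2).
\]

\subsection{Form factors from the genus expansion: overview}

Let $\hbar>0$ be the genus counting parameter and $a>0$ the inverse temperature. The spectral form factor at time $\tau/\hbar$ is the series
\begin{equation}\label{sff}
\SFF_\hbar(\tau)=\sum_{g}\hbar^{2g+1}Z_{g,2}\big(a+\ii\tau/\hbar,\,a-\ii\tau/\hbar\big).
\end{equation}
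Let $K_\beta$ be the form factor of the $\mathrm{Sine}_\beta$ process. It is a measure on $\R$ (Section~\ref{prelim}), which we identify with its density when there is one. Random matrix universality predicts that, for $\tau>0$ and $\hbar\to0$, the series \eqref{sff} tends to
\begin{equation}\label{rmt}
\SFF^{\rm RMT}(\tau)=\int_0^\infty e^{-2aE}\rho(E)\,K_\beta\Big(\frac{\tau}{\sqrt E}\Big)\dd E
=\frac{\tau^3}{\pi}\int_{(0,\infty)}e^{-2a\tau^2/\xi^2}\,\frac{K_\beta(\dd\xi)}{\xi^4}.
\end{equation}
For the orthogonal ensemble \cite{Meh},
\begin{equation}\label{K1}
K_1(\xi)=2\xi-\xi\ln(1+2\xi)\quad(0\leq\xi\leq1),\qquad K_1(\xi)=2-\xi\ln\frac{2\xi+1}{2\xi-1}\quad(\xi\geq1).
\end{equation}

For $\beta=2$ the prediction holds term by term \cite{BKY,SSYY}. The case $\beta=1$, raised in \cite{SSYY}, is different. The genus one term diverges like $\ln\hbar^{-1}$, and the genus $\frac32$ term like $\hbar^{-1/2}$. Weber, Tall, Haneder, Urbina and Richter \cite{WTHUR} computed $V_{g,2}$ for $g\leq\frac72$, matched the first orders in $\tau$ after a resummation, and argued that the agreement persists to all orders. They also found that it requires cancellations among the coefficients of $V_{g,2}$, which they checked in these genera.

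\medskip

Section~\ref{S2} collects the facts about $\beta$-ensembles that we quote. In Section~\ref{S3} we prove that the genus expansion converges, using positivity in $b$. In Section~\ref{S4} we show that the leading singularity of a solution of the loop equations does not depend on the spectral curve. We evaluate it in the circular ensemble and deduce the cancellations. Section~\ref{S5} treats the late-time limit for general $\beta$. In Section~\ref{S6} we sum the series for $\beta=1$.

\subsubsection*{Main results on the form factor and the volumes}

Let $\lambda_1>\lambda_2>\cdots$ be the $\mathrm{Airy}_\beta$ point process. Put $E_j=-(2\hbar)^{2/3}\lambda_j$ and $X(s)=\sum_je^{-sE_j}$. We write $\langle\,\cdots\rangle_c$ for joint cumulants.

\begin{thm}\label{T1}
Let $\beta>0$ and $n\geq1$. On each compact subset of $\{\Re s_i>0\}$ there is a constant $C$ such that $|Z_{g,n}(s)|\leq(C/g)^g$ for all $g\geq1$. For every $\hbar>0$,
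\[
\sum_g\hbar^{\chi}Z_{g,n}(s_1,\ldots,s_n)=\langle X(s_1)\cdots X(s_n)\rangle_c .
\]
\end{thm}

In particular \eqref{sff} converges for all $\tau$, and the prediction \eqref{rmt} has an unambiguous meaning.

\begin{thm}\label{T2}
Let $a>0$ and $0<\tau_1<\tau_2$.
\begin{itemize}
\item[(i)] For every $\beta>0$, we have $\displaystyle\lim_{\hbar\to0}\int_{\tau_1}^{\tau_2}\SFF_\hbar(\tau)\,\dd\tau=\int_{\tau_1}^{\tau_2}\SFF^{\rm RMT}(\tau)\,\dd\tau$.
\item[(ii)] For $\beta=1$, we have $\SFF_\hbar\to\SFF^{\rm RMT}$ uniformly on $[\tau_1,\tau_2]$.
\end{itemize}
\end{thm}

Part (ii) is the conjectured agreement with the orthogonal ensemble, on the ramp and on the plateau. It rests on a closed formula for $\sum_g\hbar^{2g}Z_{g,2}$ (Theorem~\ref{closed}), the non-orientable counterpart of the error function formula for $\beta=2$ \cite{Oko}. For general $\beta$ we do not prove that the average in (i) can be removed.

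\begin{thm}\label{T3}
Let $\beta>0$.
\begin{itemize}
\item[(i)] On $(0,1)$, the measure $K_\beta$ has a density which extends holomorphically to $\mathcal D=\mathbb C\setminus\big((-\infty,-\beta/2]\cup[1,\infty)\big)$. Its Taylor series at $0$ has the form $\sum_g\mathsf k_g\,\xi^{2g+1}$.
\item[(ii)] For $g\geq\frac12$, the function $L_1L_2V_{g,2}$ is a homogeneous polynomial of degree $6g$ on each side of the wall $L_1=L_2$. Let $\Delta_g$ be the polynomial for $L_1>L_2$ minus the one for $L_1<L_2$. Then
\[
\Delta_g=\frac{\mathsf k_g}{(-2)^{2g}\,(4g-1)!}\;L_2^{2g+1}(L_1-L_2)^{4g-1}+O\big((L_1-L_2)^{4g}\big).
\]
For $\beta=1$ the numerical coefficient is $2/(4g)!$.
\item[(iii)] For $g\geq\frac12$, the function $Z_{g,2}(s,t)$ is the sum of an algebraic function and of $A_g(s,t)\arctan\sqrt{s/t}$. If $g\notin\mathbb Z$ then $A_g=0$. If $g\in\mathbb Z$, then $A_g$ is a homogeneous polynomial of degree $3g$ divisible by $(s+t)^{g-1}$.
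\end{itemize}
\end{thm}

As $\Delta_g$ is antisymmetric, its order of vanishing in (ii) amounts to $2g-1$ linear relations among the coefficients of $V_{g,2}$. By (iii), the logarithm in $Z_{g,2}(a+\ii T,a-\ii T)$ is multiplied by $O(T^{2g+1})$ instead of $O(T^{3g})$. This is the cancellation of logarithmic terms found in low genus in \cite{WTHUR}, and expected for general $\beta$ in \cite{WLDUR}.

\medskip

The closest subsequent work is that of Di Ubaldo, Etkin, Haehl and Rozali \cite{DEHR}. For $\beta=1$ they exhibit further cancellations, conjecture their general form, and match the microcanonical form factor with the orthogonal ensemble at high energy. Tall and Weber \cite{TaW} treat non-orientable JT gravity up to genus one. On the probabilistic side, Gorin and Shkolnikov \cite{GS} express the moments of $X(s)$ through Brownian motion, whereas Theorem~\ref{T1} relates them to \eqref{airy}. The expansion in Theorem~\ref{T3}(i) was studied by Forrester, Jancovici and McAnally \cite{FJM}, starting from exact formulas at rational $\beta$. Witte and Forrester \cite{WF} recovered its first coefficients from the circular loop equations.

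\section{Review of $\beta$-ensembles}\label{S2}

\subsection{Preliminaries}\label{prelim}

The Gaussian and the circular $\beta$-ensembles are the probability measures on $\R^N$ and on $(-\pi,\pi]^N$ with densities proportional to
\[
\prod_{j<l}|\mu_j-\mu_l|^\beta\prod_je^{-\beta N\mu_j^2/4}\qquad\text{and}\qquad\prod_{j<l}|e^{\ii\theta_j}-e^{\ii\theta_l}|^\beta .
\]
We number the $\mu_j$ in decreasing order. We use the Fourier transform $\hat\varphi(\xi)=\int\varphi(x)e^{-2\pi\ii\xi x}\dd x$. The form factor of a stationary point process $(x_j)$ with locally finite second moments is the even positive measure $K$ such that $\Var\sum_j\varphi(x_j)=\int|\hat\varphi|^2\dd K$ for all $\varphi\in C_c^\infty(\R,\mathbb C)$.

\begin{lem}\label{vague}
Let $\nu_N$ and $\nu$ be positive measures on $\R$. If $\int|\hat\varphi|^2\dd\nu_N\to\int|\hat\varphi|^2\dd\nu<\infty$ for all $\varphi\in C_c^\infty(\R,\mathbb C)$, then $\nu_N\to\nu$ vaguely.
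\end{lem}

\begin{proof}
Polarising between $\varphi$ and its translates shows that the Fourier transforms of the finite measures $|\hat\varphi|^2\nu_N$ converge pointwise to that of $|\hat\varphi|^2\nu$. By L\'evy's theorem these measures converge weakly. We can choose $\hat\varphi$ without zeros on any given compact set.
\end{proof}

\subsection{Scaling limits}

We normalise $\mathrm{Sine}_\beta$ to have density one.

\begin{thm}\label{limits}
For every $\beta>0$, the following convergences hold in law.
\begin{itemize}
\item[(i)] {\rm\cite{RRV}} For each $k$, we have $\big(N^{2/3}(\mu_j-2)\big)_{j\leq k}\to(\lambda_j)_{j\leq k}$ as $N\to\infty$.
\item[(ii)] {\rm\cite{KS,Nak}} The point process $(N\theta_j/2\pi)_j$ tends to $\mathrm{Sine}_\beta$ as $N\to\infty$.
\item[(iii)] {\rm\cite{VV}} The point process $\big(\pi^{-1}\sqrt\nu\,(\lambda_j+\nu)\big)_j$ tends to $\mathrm{Sine}_\beta$ as $\nu\to\infty$.\hfill$\blacksquare$
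\end{itemize}
\end{thm}

\subsection{Two exact formulas}

Equip the ring of symmetric functions with the Jack scalar product $(p_\mu,p_\nu)=\delta_{\mu\nu}z_\mu\alpha^{\ell(\mu)}$, so that $(p_k,p_k)=\alpha k$. The Jack functions $J_\lambda$ form an orthogonal basis. We evaluate symmetric functions at $(e^{\ii\theta_j})_j$.

\begin{thm}[{\cite[VI.10]{Mac}, see also \cite{JM}}]\label{jack}
In the circular ensemble, for partitions with $|\lambda|,|\mu|\leq N$,
\[
\EE\big[J_\lambda\overline{J_\mu}\big]=\delta_{\lambda\mu}\,(J_\lambda,J_\lambda)\,\mathcal N_\lambda,\qquad\mathcal N_\lambda=\prod_{(i,j)\in\lambda}\Big(1-\frac{b}{N+j\alpha-i}\Big).
\]
\hfill$\blacksquare$
\end{thm}

\begin{thm}[\cite{TW}]\label{goe}
Let
\[
\mathsf S(x,y)=\int_0^\infty\Ai(x+\mu)\Ai(y+\mu)\,\dd\mu+\frac12\Ai(x)\int_{-\infty}^y\Ai(v)\,\dd v .
\]
The kernels $\mathsf D=-\partial_y\mathsf S$ and $\mathsf I(x,y)=\int_y^x\mathsf S(v,y)\,\dd v-\frac12\sgn(x-y)$ are antisymmetric. For $\beta=1$, the process $(\lambda_j)$ has density $\mathsf S(x,x)$ and connected two-point function $\mathsf D(x,y)\mathsf I(x,y)-\mathsf S(x,y)\mathsf S(y,x)$.\hfill$\blacksquare$
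\end{thm}

\section{Convergence of the genus expansion}\label{S3}

\subsection{Positivity}

We call a function on $(0,\infty)^n$ completely monotone if it is the Laplace transform of a positive measure on $[0,\infty)^n$. Put $\omega_{g,n}=W_{g,n}\prod_i2z_i$.

\begin{lem}\label{pos}
For $\chi\geq0$, the function $\omega_{g,n}$ is rational in $z$ and homogeneous of degree $-3\chi-n$, with poles only on $z_i=0$ and $z_i+z_j=0$. It tends to $0$ as $z_1\to+\infty$. It is a polynomial in $b$ whose coefficients are completely monotone in $z$.
\end{lem}

\begin{proof}
We have $\omega_{0,2}=\alpha/(z_1+z_2)^2$ and $\omega_{\frac12,1}=b/2z_1$. With $z=z_1$, equation \eqref{airy} reads
\begin{align*}
\omega_{g,n}(z,I)={}&\frac{1}{2z^2}\Big(\omega_{g-1,n+1}(z,z,I)+\sideset{}{'}\sum\omega_{g_1,1+|J_1|}(z,J_1)\,\omega_{g_2,1+|J_2|}(z,J_2)\Big)-\frac{b}{2z}\,\partial_z\frac{\omega_{g-\frac12,n}(z,I)}{z}\\
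&+\alpha\sum_j\partial_{z_j}\Big[\frac{1}{z+z_j}\int_0^1\phi_j'\big(vz+(1-v)z_j\big)\,\dd v\Big],\qquad\phi_j(z)=\frac{\omega_{g,n-1}(z,I_j)}{z}.
\end{align*}
The integral is a divided difference, so it is rational and has no pole on $z=z_j$. Complete monotonicity is preserved by products, by the operators $-\partial_{z_i}$, and by linear substitutions with non-negative coefficients. Since $\alpha=1+b$, all the claims follow by induction.
\end{proof}

\subsection{Gaussian approximation}

In the Gaussian ensemble let $p_k=\sum_j\mu_j^k$. Integration by parts along the vector field $\sum_j\mu_j^k\partial_{\mu_j}$ gives, by induction on $\sum_i k_i$, a finite expansion $\langle p_{k_1}\cdots p_{k_n}\rangle_c=\sum_gN^{-\chi}m_g(k_1,\ldots,k_n)$. With $I=(k_2,\ldots,k_n)$, the coefficients satisfy $m_g(0,I)=\delta_{g,0}\delta_{n,1}$ and
\begin{equation}\label{tutte}
\begin{split}
m_g(k+1,I)={}&\sum_{l+l'=k-1}\Big(m_{g-1}(l,l',I)+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=I}}m_{g_1}(l,J_1)\,m_{g_2}(l',J_2)\Big)\\
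&+bk\,m_{g-\frac12}(k-1,I)+\alpha\sum_jk_j\,m_g(k+k_j-1,I_j).
\end{split}
\end{equation}
Hence $m_g$ is a polynomial in $b$ with non-negative coefficients, as is familiar from the enumeration of maps \cite{LC}. For $\delta>0$ define
\[
Z^\delta_{g,n}(s)=(2\delta^3)^\chi\sum_{k}m_g(k)\prod_{i=1}^ne^{-2s_i/\delta^2}\frac{(s_i/\delta^2)^{k_i}}{k_i!},\qquad
W^\delta_{g,n}(x)=(2\delta^3)^\chi\sum_km_g(k)\prod_{i=1}^n\frac{\delta^2}{(2+\delta^2x_i)^{k_i+1}} .
\]
The second function is the Laplace transform of the first, and $|Z^\delta_{g,n}|$ is at most its value with $b$ replaced by $|b|$. Put $X_N(s)=\sum_je^{s(\mu_j-2)/\delta^2}$. If $2N\delta^3\hbar=1$, then for $s_i>0$
\begin{equation}\label{finiteN}
\langle X_N(s_1)\cdots X_N(s_n)\rangle_c=\sum_g\hbar^\chi Z^\delta_{g,n}(s).
\end{equation}
The sums over $g$ and $k$ can be exchanged, because they are dominated by those of the ensemble with parameter $|b|$.

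\begin{lem}\label{edge}
As $\delta\to0$, we have $Z^\delta_{g,n}\,\dd s\to Z_{g,n}\,\dd s$ vaguely on $(0,\infty)^n$. For $\chi\geq0$, we have $W_{g,n}^\delta\to W_{g,n}$ locally uniformly on $\{\Re x_i>0\}$. In particular $W_{g,n}$ is symmetric.
\end{lem}

\begin{proof}
The $m_0(k)$ are the moments of the semicircle law, so
\begin{equation}\label{semi}
W_{0,1}^\delta(x)=\int_0^\infty\frac{\rho_\delta(E)\,\dd E}{x+E},\qquad Z_{0,1}^\delta(s)=\int_0^\infty e^{-sE}\rho_\delta(E)\,\dd E,
\end{equation}
where $\rho_\delta(E)=\rho(E)\sqrt{\max(0,1-\delta^2E/4)}$ increases to $\rho(E)$. This settles the case $(0,1)$, and shows that $\partial_xW^\delta_{0,1}\to\partial_xW_{0,1}$. For $\chi\geq0$, the generating series form of \eqref{tutte} is
\begin{equation}\label{gauss}
\sqrt{x_1(1+\delta^2x_1/4)}\;W^\delta_{g,n}=\mathscr L_{g,n}[W^\delta;1/x].
\end{equation}
By induction, $W_{g,n}^\delta$ is holomorphic when all $x_i$ lie in $\mathbb P^1\setminus[-4/\delta^2,0]$. Its defining series therefore converges for $\Re x_i>0$. The function $W_{0,1}^\delta$ enters \eqref{gauss} only through its derivative and its divided differences. Comparing with \eqref{airy}, we obtain $W^\delta_{g,n}\to W_{g,n}$ by induction. These are polynomials in $b$ of bounded degree. We conclude by applying the continuity theorem for Laplace transforms of positive measures to each coefficient.
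\end{proof}

\subsection{Growth in the genus}

\begin{lem}\label{growth}
Let $b\geq0$. There is a constant $A=A(b)$ such that, for all $\delta>0$, $x>0$ and $\chi\geq0$,
\[
W_{g,n}^\delta(x,\ldots,x)\leq\alpha\,A^\chi\,\frac{\ell!}{\ell^2}\;x^{-\frac32\chi-n},\qquad\ell=\chi+n .
\]
The same bound holds for $W_{g,n}$.
\end{lem}

\begin{proof}
Let $f_{g,n}(x)=W_{g,n}^\delta(x,\ldots,x)$. On the diagonal, the last sum in \eqref{L} becomes $\frac{n-1}{2}\partial_1^2W^\delta_{g,n-1}$. This is at most $\frac12f''_{g,n-1}$, since $W^\delta_{g,n-1}$ is symmetric and completely monotone. Thus \eqref{gauss} gives
\begin{equation}\label{ineq}
\sqrt x\,f_{g,n}\leq f_{g-1,n+1}+\sideset{}{'}\sum f_{g_1,1+|J_1|}\,f_{g_2,1+|J_2|}+b\,|f'_{g-\frac12,n}|+\frac\alpha2f''_{g,n-1}.
\end{equation}
By \eqref{semi}, $|f'_{0,1}|\leq\frac14x^{-1/2}$ and $f_{0,1}''\leq\frac18x^{-3/2}$. Hence $f_{\frac12,1}\leq b/4x$ and $f_{0,2}\leq\alpha/16x^2$, which proves the case $\chi=0$.

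Let $\chi\geq1$. We claim that each of the four terms on the right of \eqref{ineq} is at most $C(b)\,\alpha A^{\chi-1}\ell!\,\ell^{-2}x^{\frac12-\frac32\chi-n}$. The first term has the same value of $\ell$, so the claim is the induction hypothesis.

In the second term, the factors have parameters $\ell_i=2g_i+2|J_i|\geq1$ with $\ell_1+\ell_2=\ell$. At most $\binom{\ell}{\ell_1}$ splittings have a given $\ell_1$. Indeed, divide a set of $\ell$ elements into $2g$ ordered singletons and $n-1$ pairs, and encode $(g_1,J_1)$ by the first $2g_1$ singletons together with the pairs indexed by $J_1$. The claim then follows from $\sum\ell_1^{-2}\ell_2^{-2}=O(\ell^{-2})$.

A completely monotone function $f$ satisfies $|f^{(m)}(x)|\leq m!\,\eta^{-m}f(x-\eta)$ for $0<\eta<x$. If $f\leq Mx^{-d}$, the choice $\eta=x/(d+1)$ gives $|f^{(m)}|\leq e\,m!\,(d+1)^mMx^{-d-m}$. The last two terms of \eqref{ineq} are derivatives of order $m=1,2$ of functions with parameter $\ell-m\geq1$ and exponent $d\leq\frac32\ell$. This proves the claim for them too.

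We take $A=4C(b)$. The bound for $W_{g,n}$ follows from Lemma~\ref{edge}.
\end{proof}

\subsection{Summation of the series}

\begin{proof}[Proof of Theorem~\ref{T1}]
A superscript $+$ will indicate that $b$ is replaced by $|b|$. Let $1/s_i'=\Re(1/s_i)$. For any $x>0$ we have $|e^{-L^2/4s_i}|\leq e^{s_i'x-L\sqrt x}$. By Lemma~\ref{pos} and the positivity of $m_g$,
\[
|Z_{g,n}(s)|\leq W^+_{g,n}(x,\ldots,x)\prod_{i=1}^n\frac{\sqrt x\,e^{s_i'x}}{\sqrt{\pi|s_i|}},\qquad
\int_{[0,S]^n}|Z^\delta_{g,n}|\,\dd s\leq e^{nSx}\,W_{g,n}^{\delta,+}(x,\ldots,x).
\]
For $g\geq1$ take $x=g$. By Lemma~\ref{growth}, both right-hand sides are at most $(C/g)^g$, with $C$ independent of $\delta$. This proves the first assertion. The terms with $g<1$ have bounded integrals on compact subsets of $(0,\infty)^n$, by the same inequality with $x=1$ and by \eqref{semi}.

Fix $\hbar$, and let $N\to\infty$ with $2N\delta^3\hbar=1$. By these bounds and Lemma~\ref{edge}, the right-hand side of \eqref{finiteN} converges vaguely to $\sum_g\hbar^\chi Z_{g,n}$. The same bounds show that each cumulant of $\int_{s/2}^{3s/2}X_N(s')\,\dd s'$ is bounded in $N$. Since $X_N$ is positive and convex, each moment of $X_N(s)$ is bounded in $N$, locally uniformly in $s>0$. Moreover
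\[
\sum_{j>k}e^{s(\mu_j-2)/\delta^2}\leq e^{s(\mu_k-2)/2\delta^2}X_N(s/2)\leq\frac{X_N(s/2)^2}{k}.
\]
As $\delta^{-2}=(2\hbar N)^{2/3}$, Theorem~\ref{limits}(i) now shows that the $X_N(s_i)$ converge jointly to the $X(s_i)$, in law and with all moments. The two sides of the stated identity therefore agree as measures on $(0,\infty)^n$. Both are holomorphic on $\{\Re s_i>0\}$, so they agree there.
\end{proof}

\section{Cancellations among the volumes}\label{S4}

\subsection{Local solutions of the loop equations}

Let $U$ be a disc centred at $0$. We write points of $U\times\{+,-\}$ as $\bu=(u,\sigma)$, and put $\bar\bu=(u,-\sigma)$.

\begin{defn}
A local solution is a family of symmetric meromorphic functions $W_{g,n}$ on $(U\times\{\pm\})^n$ with the following properties.
\begin{itemize}
\item[(a)] The poles lie on the divisors $\bu_i=\bar\bu_j$.
\item[(b)] $W_{0,1}(u,\pm)=\pm y(u)$, where $y$ has no zero.
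\item[(c)] For $\chi\geq0$, the function $2W_{0,1}(\bu)W_{g,n}(\bu,I)+F_{g,n}(\bu,I)$ is invariant under $\bu\mapsto\bar\bu$. Here $F_{g,n}$ is the expression \eqref{L} with its last term replaced by $\alpha\sum_jB(u,u_j)W_{g,n-1}(\bu,I_j)$, for a fixed $B$ such that $B(u,u')-(u-u')^{-2}$ is holomorphic on $U^2$.
\end{itemize}
\end{defn}

Condition (c) says that the loop equation has no discontinuity across the cut. It makes no reference to the global shape of the spectral curve. The pole structure (a) is that of the refined topological recursion \cite{KO}.

\begin{prop}\label{local}
There are numbers $\mathsf k_g$, depending only on $\beta$, such that every local solution satisfies
\begin{equation}\label{pole}
W_{g,2}\big((u_1,+),(u_2,-)\big)=-\frac{(2g+1)!\;\mathsf k_g}{(2y(u_1))^{2g}\,(u_1-u_2)^{2g+2}}+O\big((u_1-u_2)^{-2g-1}\big).
\end{equation}
\end{prop}

\begin{proof}
Multiply $m\geq1$ of the variables $u_i$ by $\varepsilon$, and keep the others fixed and non-zero. We claim that $W_{g,n}$ has a pole of order at most $\chi+m$ at $\varepsilon=0$. It suffices to prove this for pairwise distinct $u_i$. Indeed, by (a) the bound then holds locally uniformly away from the divisors $\bu_i=\bar\bu_j$, and in particular where two variables coincide on the same sheet.

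We use induction on $\chi$, and then on $m$. The case $\chi=-1$ is clear. Let $\chi\geq0$. By symmetry we may assume that the first $m$ variables are scaled. Each term of $F_{g,n}$ has order at most $\chi+m$. In the first two terms of \eqref{L}, the total value of $\chi$ drops by one and there is one more scaled variable. In the third, $\chi$ drops by one and the derivative adds one to the order. The term $B(u,u_j)W_{g,n-1}$ has order at most $2+(\chi-1)+(m-1)$ if $j\leq m$, and at most $\chi-1+m$ otherwise.

Condition (c) reads
\[
W_{g,n}((u,+),I)+W_{g,n}((u,-),I)=G(u,I),\qquad G(u,I)=\frac{F_{g,n}((u,-),I)-F_{g,n}((u,+),I)}{2y(u)} .
\]
If $\sigma_j=-\sigma$, then $W_{g,n}((u,-\sigma),I)$ is regular at $u=u_j$. So $W_{g,n}((u,\sigma),I)$ and $G$ have the same polar part there. Take a fixed small circle about $0$, which for small $\varepsilon$ encloses the scaled variables and no others. Cauchy's formula gives
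\begin{equation}\label{cauchy}
W_{g,n}((u,\sigma),I)=\oint\frac{W_{g,n}((u',\sigma),I)}{u'-u}\,\frac{\dd u'}{2\pi\ii}+\sum_{\substack{2\leq j\leq m\\ \sigma_j=-\sigma}}\Res_{u'=u_j}\frac{G(u',I)\,\dd u'}{u-u'} .
\end{equation}
In the integral, only $m-1$ arguments of $W_{g,n}$ are scaled, so its order is at most $\chi+m-1$. In the residues we scale $u'$ as well, and find order at most $\chi+m$. This proves the claim.

Now take $m=n$, and let $U_{g,n}$ be the coefficient of $\varepsilon^{-\chi-n}$. The integral in \eqref{cauchy} does not contribute to it. The residues express $U_{g,n}$ through the earlier $U_{g',n'}$, with $y$ replaced by $y(0)$ and $B$ by $(u-u')^{-2}$. Starting from $U_{0,1}=\pm y(0)$, we find that $(2y(0))^\chi U_{g,n}$ is the same for all local solutions.

Finally let $n=2$. We can move the centre of the disc to any point of $U$. Choosing a point where the leading coefficient of the pole along $u_1=u_2$ is non-zero shows that this pole has order at most $2g+2$. At any centre, the coefficient of $(u_1-u_2)^{-2g-2}$ is then read from $U_{g,2}$.
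\end{proof}

\subsection{Evaluation in the circular ensemble}

\begin{prop}\label{circ}
The series $\sum_g\mathsf k_g\xi^{2g+1}$, with $\mathsf k_g$ as in Proposition~\ref{local}, is the Taylor series of a function $f$ holomorphic on $\mathcal D$. On $(0,1)$ we have $K_\beta(\dd\xi)=f(\xi)\,\dd\xi$.
\end{prop}

\begin{proof}
We first construct a local solution. Let $c(u)=\frac12\coth\frac u2$ and $p_k=\sum_je^{\ii k\theta_j}$. For $\sigma\Re u>0$ put
\[
\mathcal W(u)=\sum_jc(u-\ii\theta_j)=\sigma\Big(\frac N2+\sum_{k\geq1}p_{\sigma k}\,q^k\Big),\qquad q=e^{-\sigma u}.
\]
Let $W_n=\langle\mathcal W(u_1)\cdots\mathcal W(u_n)\rangle_c$. Rotation invariance gives $W_1=\sigma N/2$. Integrate by parts along $\sum_jc(u-\ii\theta_j)\partial_{\theta_j}$, and use the identity $c(v)c(v')=\frac14-c(v-v')(c(v)-c(v'))$. For $n\geq2$ we obtain the circular loop equation (compare \cite{WF})
\begin{equation}\label{loopC}
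-\sigma_1N\,W_n=\mathscr L_n[W;c],
\end{equation}
where $\mathscr L_n$ is \eqref{L} without genus labels.

We read \eqref{loopC} as an identity of power series in the $q_i$. If $\sigma_j=\sigma_1$, the $j$-th bracket in \eqref{L} is a polynomial times a divided difference in $(q_1,q_j)$. Otherwise $c(u_1-u_j)=\frac{\sigma_1}{2}\frac{1+q_1q_j}{1-q_1q_j}$. So each coefficient of \eqref{loopC} involves finitely many cumulants of the $p_k$.

By Theorem~\ref{jack}, for $n\geq2$ each coefficient of $W_n$ is a bounded rational function of $N$ for large $N$. Suppose that $W_n=O(N^{-\min(n-2,r)})$ coefficientwise for all $n\geq2$, as is the case for $r=0$. Then for $n\geq3$ the right-hand side of \eqref{loopC} is $O(N^{-\min(n-3,r)})$, and the estimate holds with $r+1$. Hence there is a coefficientwise expansion $W_n=\sum_gN^{-\chi}W^{\rm C}_{g,n}$, with
\[
W^{\rm C}_{0,1}=\frac{\sigma_1}2,\qquad-\sigma_1W_{g,n}^{\rm C}=\mathscr L_{g,n}[W^{\rm C};c].
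\]
By induction, $W^{\rm C}_{g,n}$ is a rational function whose denominator is a product of factors $1-q_iq_j$ with $\sigma_i\neq\sigma_j$. The terms of \eqref{L} containing $W_{g,n-1}(x_j,I_j)$ do not depend on $\sigma_1$. Therefore $W^{\rm C}$ is a local solution on $|u|<1$, with $y=\frac12$ and $B(u,u')=-c'(u-u')$.

\medskip

Write $\EE|p_k|^2=\sum_gN^{-2g}c_g(k)$ for large $N$. The left-hand side of \eqref{pole} is $-\sum_kc_g(k)e^{-k(u_1-u_2)}$. It is a rational function of $e^{-(u_1-u_2)}$ whose only finite pole is at $1$. So $c_g(k)$ is a polynomial for large $k$, and \eqref{pole} gives
\begin{equation}\label{top}
\lim_{k\to\infty}k^{-2g-1}c_g(k)=\mathsf k_g .
\end{equation}
Expand $p_k$ in the Jack basis. Theorem~\ref{jack} provides a probability vector $(\pi_\lambda)_{\lambda\vdash k}$, independent of $N$, such that $N^{-1}\EE|p_k|^2=f_k(k/N)$ for $N\geq k$, where
\[
f_k(\xi)=\alpha\xi\sum_{\lambda\vdash k}\pi_\lambda\prod_{(i,j)\in\lambda}\Big(1-\frac{b\,\xi/k}{1+\xi(j\alpha-i)/k}\Big).
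\]
Each product has $k$ factors, and $(j\alpha-i)/k\in[-1,\alpha]$. Hence the $f_k$ are uniformly bounded on compact subsets of $\mathcal D$. Their Taylor coefficients at $0$ converge by \eqref{top}. By Montel's theorem, $f_k$ converges locally uniformly on $\mathcal D$ to a function $f$ with the stated Taylor series.

\medskip

It remains to identify $f$. Let $M=\lfloor N/4\rfloor$ and $Y=N^{-1}\sum_{k=1}^M(1-k/M)p_k$. By positivity of the Fej\'er kernel, the number of angles with $|\theta_j|\leq1/N$ is at most $C(1+2\Re Y)$. For $|\lambda|\leq N/2$ we have $\mathcal N_\lambda\leq e^{|b|}$, so
\[
\EE|Y|^4\leq e^{|b|}(Y^2,Y^2)=2e^{|b|}(Y,Y)^2\leq2e^{|b|}\alpha^2 .
\]
Thus the number of points $N\theta_j/2\pi$ in any fixed interval is bounded in $L^4$. By Theorem~\ref{limits}(ii), for $\varphi\in C_c^\infty$,
\[
\int|\hat\varphi|^2\dd K_\beta=\lim_{N\to\infty}\Var\sum_j\varphi\Big(\frac{N\theta_j}{2\pi}\Big)=\lim_{N\to\infty}\frac1N\sum_{k\neq0}\Big|\hat\varphi\Big(\frac kN\Big)\Big|^2\,\frac{\EE|p_k|^2}{N}.
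\]
By Lemma~\ref{vague}, on $(0,1)$ the measure $K_\beta$ is the vague limit of $N^{-1}\sum_kf_k(k/N)\delta_{k/N}$. These Riemann sums converge to $f(\xi)\,\dd\xi$.
\end{proof}

\subsection{Crossing the wall}

\begin{proof}[Proof of Theorem~\ref{T3}]
Part (i) is Proposition~\ref{circ}. For (ii), fix $z_0\neq0$ and use the coordinate $u=x-z_0^2$ on the two sheets $z=\pm\sqrt{z_0^2+u}$. By \eqref{airy} and Lemmas~\ref{pos} and~\ref{edge}, the Airy correlators form a local solution with $2y=-z$. As $x_1-x_2=(z_1-z_2)(z_1+z_2)$, formula \eqref{pole} becomes
\[
\omega_{g,2}=\frac{(2g+1)!\;\mathsf k_g}{(-2z_1^2)^{2g}\,(z_1+z_2)^{2g+2}}+O\big((z_1+z_2)^{-2g-1}\big).
\]
By homogeneity there are constants $d_m$, with $d_{2g+1}=(-2)^{-2g}\mathsf k_g$, such that
\[
\omega_{g,2}-\sum_{m=0}^{2g+1}\frac{m!\,d_m}{(z_1+z_2)^{m+1}\,z_1^{6g+1-m}}\]
is a Laurent polynomial. It tends to $0$ when either variable tends to infinity, so it is the Laplace transform of a polynomial of degree $6g$. Inverting the remaining terms gives a function supported on $L_1>L_2$, equal there to
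\begin{equation}\label{Delta}
\Delta_g=\sum_{m=0}^{2g+1}d_m\,\frac{L_2^m\,(L_1-L_2)^{6g-m}}{(6g-m)!}.
\end{equation}
For $\beta=1$, formula \eqref{K1} gives $\mathsf k_g=(-2)^{2g}/2g$. This proves (ii).

For (iii), substitute $(L_1,L_2)=2\varrho\,(\sqrt s\cos\vartheta,\sqrt t\sin\vartheta)$ in \eqref{defVZ}. The polynomial part gives an algebraic function. The part $\Delta_g$ gives the integral of a trigonometric polynomial over $0<\vartheta<\arctan\sqrt{s/t}$, and only its constant Fourier mode produces a non-algebraic term. Therefore
\[
A_g(s,t)=\frac1{2\pi}\,\EE\,\Delta_g(L_1,L_2),
\]
where $L_1,L_2$ are now independent centred Gaussian variables of variances $2s$ and $2t$. This vanishes if $6g$ is odd. Otherwise apply Wick's formula to \eqref{Delta}. Every pairing contains at least $3g-m\geq g-1$ pairs made of two factors $L_1-L_2$, and each such pair contributes $2(s+t)$.
\end{proof}

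\section{Late-time asymptotics}\label{S5}

\subsection{Preliminaries}

We need a moment bound at the scale of the level spacing. The argument is the simplest case of the one used by Bourgade, Mody and Pain \cite{BMP}.

\begin{lem}\label{count}
There is a constant $C=C(\beta)$ such that, for all $E\in\R$ and $\eta,\hbar>0$,
\[
\big\|\#\{j:|E_j-E|<\eta\}\big\|_{L^4}\leq C\big(1+\hbar^{-1}\eta\sqrt{|E|+\eta}\big).
\]
\end{lem}

\begin{proof}
In the Gaussian ensemble, fix $\zeta$ with $v=\Im\zeta>0$, and put
\[
\mathcal W=\sum_j\frac1{\zeta-\mu_j},\qquad w=\mathcal W-\frac{N\zeta}2,\qquad Q=w^2-\frac{N^2(\zeta^2-4)}4 .
\]
Integration by parts along $\sum_j(\zeta-\mu_j)^{-1}\partial_{\mu_j}$, applied to $\bar Q$, gives
\[
\EE|Q|^2=b\,\EE\big[\bar Q\,\partial_\zeta\mathcal W\big]-2\alpha\,\EE\Big[\bar w\sum_j\frac{1}{(\zeta-\mu_j)(\bar\zeta-\mu_j)^2}\Big].
\]
Both terms of $w$ have negative imaginary part, so $v\sum_j|\zeta-\mu_j|^{-2}=|\Im\mathcal W|\leq|w|$. Thus
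\[
\EE|Q|^2\leq|b|\,v^{-1}\EE|wQ|+2\alpha\,v^{-2}\EE|w|^2 .
\]
Let $R=v^{-1}+N|\zeta^2-4|^{1/2}$. Since $|Q-w^2|\leq R^2$, we get $\EE|w|^4\leq C\sum_{i=0}^3R^{4-i}\,\EE|w|^i$, and hence $\|w\|_{L^4}\leq CR$. The number of $\mu_j$ within distance $v$ of $\Re\zeta$ is at most $2v|w|$. We take $\zeta=2+\delta^2(\ii\eta-E)$ with $2N\delta^3\hbar=1$, let $N\to\infty$, and apply Theorem~\ref{limits}(i) and Fatou's lemma.
\end{proof}

\subsection{The limit for arbitrary $\beta$}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
By Theorem~\ref{T1}, $\SFF_\hbar(\tau)=\hbar\Var X(a+\ii\tau/\hbar)\geq0$. For $\varphi\in C_c^\infty$, Plancherel's formula gives
\begin{equation}\label{planch}
\int_\R\Big|\hat\varphi\Big(\frac\tau{2\pi}\Big)\Big|^2\SFF_\hbar(\tau)\,\dd\tau=2\pi\int_\R\Var\Phi(E)\,\dd E,\qquad\Phi(E)=\sum_je^{-aE_j}\varphi\Big(\frac{E-E_j}{\hbar}\Big).
\end{equation}
For small $\hbar$, only levels $E_j<0$ contribute to the range $E\leq-1$, and these satisfy $e^{-aE_j}\leq e^{\lambda_j}$. The integral of $\Var\Phi$ over this range is therefore at most $\hbar\|\varphi\|_2^2\,\EE\big(\sum_je^{\lambda_j}\big)^2=O(\hbar)$.

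For $E>-1$ and $\hbar\leq1$, Lemma~\ref{count} gives $\|\Phi(E)\|_{L^4}\leq Ce^{-aE}\sqrt{1+|E|}$. We may thus pass to the limit under the integral and inside the variance. If $E<0$, then $\Phi(E)\to0$ almost surely, because $E_1\to0$. If $E>0$, then $\big(\rho(E)(E-E_j)/\hbar\big)_j$ tends to $\mathrm{Sine}_\beta$ by Theorem~\ref{limits}(iii). Hence \eqref{planch} converges to
\[
2\pi\int_0^\infty e^{-2aE}\rho(E)^2\int_\R\big|\hat\varphi(\rho(E)\xi)\big|^2K_\beta(\dd\xi)\,\dd E .
\]
By Lemma~\ref{vague}, $\SFF_\hbar(\tau)\,\dd\tau$ converges vaguely to the image of $2\pi e^{-2aE}\rho(E)^2\,\dd E\,K_\beta(\dd\xi)$ under $\tau=\xi\sqrt E$. Substituting $E=\tau^2/\xi^2$, we see that on $\tau>0$ this image has the continuous density \eqref{rmt}.
\end{proof}

\section{Computing the orthogonal case}\label{S6}

\subsection{A closed formula in all genera}

In this section $\beta=1$. We use principal branches, and the entire function
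\[
\Psi(h,k)=\frac{h}{2\sqrt\pi}\int_0^1e^{-h^2v^2}\big(1+\erf(kv)\big)\,\dd v .
\]

\begin{thm}\label{closed}
Let $\Re s,\Re t>0$ and $r=s+t$. Then
\begin{equation}\label{formula}
\sum_g\hbar^{2g}Z_{g,2}(s,t)=2H+\frac P2-\frac{(2s+t)M_{st}+(s+2t)M_{ts}+tR_{st}+sR_{ts}}{2r},
\end{equation}
where
\begin{align*}
H&=\frac{e^{\hbar^2r^3/3}\erf(\hbar\sqrt{str})}{4\sqrt\pi\,\hbar\,r^{3/2}},\qquad\qquad P=\frac12\,e^{4\hbar^2r^3/3}\big(1+\erf(\hbar r^{3/2})\big),\\
M_{st}&=e^{4\hbar^2r^3/3}\Big[\frac{\arctan\sqrt{s/t}}{2\pi}+\Psi\big(-\hbar(2s+t)\sqrt t,\,\hbar s^{3/2}\big)+\Psi\big(\hbar r^{3/2},-\hbar\sqrt{str}\big)\Big],\\
R_{st}&=e^{4\hbar^2(s^3+t^3)/3}\Big[\frac{\arctan\sqrt{s/t}}{2\pi}+\Psi\big(\hbar t^{3/2},\,\hbar s^{3/2}\big)+\Psi\big(\hbar(s-t)\sqrt r,\,\hbar\sqrt{str}\big)\Big],
\end{align*}
and $\sqrt{str}$ stands for $\sqrt s\sqrt t\sqrt r$.
\end{thm}

For instance, the first two orders are $Z_{0,2}=\sqrt{st}/\pi r$ and $Z_{\frac12,2}=\pi^{-1/2}\big(s\sqrt t+t\sqrt s-st/\sqrt r\big)$.

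\begin{proof}
By homogeneity and analytic continuation, we may assume that $\hbar=\frac12$ and $s,t>0$. By Theorems~\ref{T1} and~\ref{goe}, the left-hand side of \eqref{formula} is $T_1+T_2$, where
\[
T_1=\int e^{rx}\,\mathsf S(x,x)\,\dd x-\iint e^{sx+ty}\,\mathsf S(x,y)\mathsf S(y,x)\,\dd x\,\dd y,\qquad T_2=\iint e^{sx+ty}\,\mathsf D(x,y)\mathsf I(x,y)\,\dd x\,\dd y .
\]
The Airy transform $\mathcal A\phi(\lambda)=\int\Ai(x+\lambda)\phi(x)\,\dd x$ is a symmetric involution of the Schwartz space. It anticommutes with differentiation and extends to tempered distributions. As in \cite{Oko}, we use that it sends the Schwartz function $e^{sx}\Ai(x+\mu)$ to
\[
G_s(\lambda,\mu)=\frac{1}{\sqrt{4\pi s}}\exp\Big(\frac{s^3}{12}-\frac{s(\lambda+\mu)}2-\frac{(\lambda-\mu)^2}{4s}\Big).
\]
These kernels form a semigroup. The transform of $\int_{-\infty}^y\Ai$ is $\mathbf 1_{\lambda<0}$. The transform of $\mathsf I$ in both variables is $\frac12\sgn(\lambda-\lambda')\mathbf 1_{\lambda,\lambda'<0}$. Indeed, an antisymmetric kernel is determined by its derivative in the first variable, and $\partial_x\mathsf I=\mathsf S-\delta(x-y)$ transforms into $-\mathbf 1_{\lambda<0}\,\delta(\lambda-\lambda')+\frac12\delta(\lambda)\mathbf 1_{\lambda'<0}$.

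For the moment we define
\begin{align*}
H&=\iint_{\lambda<0<\mu}G_s(\lambda,\mu)G_t(\lambda,\mu),&P&=\int_{\lambda<0}G_r(\lambda,0),\\
M_{st}&=\iint_{\lambda<0<\mu}G_s(\lambda,\mu)G_t(\mu,0),&R_{st}&=\iint_{\lambda<\lambda'<0}G_s(\lambda,0)G_t(\lambda',0).
\end{align*}
Insert the integrals over $\mu>0$ which define $\mathsf S$ and $\mathsf D$, and integrate in $x$ and $y$ first. This is allowed, since the shifts by $\mu$ produce exponentially decaying factors. For $T_1$ we find
\begin{equation}\label{Tone}
T_1=H+\tfrac12P-\tfrac12(M_{st}+M_{ts})-\tfrac14(R_{st}+R_{ts}).
\end{equation}
For $T_2$, the formula $\mathsf D=-\int_0^\infty\Ai(x+\mu)\Ai'(y+\mu)\,\dd\mu-\frac12\Ai(x)\Ai(y)$ gives
\[
T_2=\frac12\iiint_{\lambda,\lambda'<0<\mu}\sgn(\lambda'-\lambda)\,G_s(\lambda,\mu)\,\partial_\mu G_t(\lambda',\mu)+\frac14(R_{st}-R_{ts}).
\]
Use $\partial_\mu G_t=-tG_t-\partial_{\lambda'}G_t$ and integrate in $\lambda'$. We obtain
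\[
T_2=-tY_{st}+H-\tfrac12M_{st}+\tfrac14(R_{st}-R_{ts}),\qquad Y_{st}=\frac12\iiint_{\lambda,\lambda'<0<\mu}\sgn(\lambda'-\lambda)\,G_s(\lambda,\mu)G_t(\lambda',\mu).
\]
Now $T_2$ is symmetric in $(s,t)$, whereas $Y_{st}$ is antisymmetric. Multiplying the last identity by $s$ and symmetrising eliminates the triple integral:
\[
rT_2=rH-\tfrac12(sM_{st}+tM_{ts})+\tfrac14(s-t)(R_{st}-R_{ts}).
\]
Together with \eqref{Tone}, this gives \eqref{formula}.

\medskip

It remains to evaluate the four integrals. The value of $P$ is immediate, and that of $H$ follows by integrating first at fixed $\mu-\lambda$. The other two are masses of plane sectors with apex $0$ for a density $\pi^{-1}e^{-|\mathbf v-\mathbf c|^2}$. Replace $\mathbf c$ by $v\mathbf c$, differentiate in $v\in[0,1]$, and apply the divergence theorem. A sector of angle $\vartheta$ is found to have mass
\[
\frac{\vartheta}{2\pi}+\sum_{\text{edges}}\Psi(\mathbf c\cdot\mathbf n,\,\mathbf c\cdot\mathbf e),
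\]
where $\mathbf e$ is the unit direction of the edge and $\mathbf n$ its inward unit normal.
\begin{itemize}
\item For $M_{st}$, put $\mu=2\sqrt t\,v_1$ and $\lambda-\mu=2\sqrt s\,v_2$. The prefactor is $e^{r^3/3}$, the centre is $\mathbf c=-\frac12\big((2s+t)\sqrt t,s^{3/2}\big)$, and the edges have directions $(0,-1)$ and $(\sqrt s,-\sqrt t)/\sqrt r$.
\item For $R_{st}$, put $\lambda=-2\sqrt s\,v_1$ and $\lambda'=-2\sqrt t\,v_2$. The prefactor is $e^{(s^3+t^3)/3}$, the centre is $\mathbf c=\frac12(s^{3/2},t^{3/2})$, and the edges have directions $(1,0)$ and $(\sqrt t,\sqrt s)/\sqrt r$.
\end{itemize}
In both cases $\vartheta=\arctan\sqrt{s/t}$, and we obtain the stated expressions.
\end{proof}

\subsection{The pointwise limit}

Let $\phi(w)=(1-e^{-w})/w$ and $\Ein(w)=\int_0^w\phi$, and let $\gamma$ be Euler's constant.

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Take $s=a+\ii\tau/\hbar$ and $t=\bar s$, and put $\kappa=2a\tau^2$. All estimates below are uniform for $\tau\in[\tau_1,\tau_2]$. We have $\hbar^2str\to\kappa$ and $\hbar^2(s^3+t^3)\to-3\kappa$. By \eqref{formula},
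\begin{equation}\label{split}
\SFF_\hbar(\tau)=2\hbar H+\frac{\tau}{2a}\Im(M_{st}-R_{st})+O(\hbar)\big(1+|M_{st}|+|R_{st}|\big).
\end{equation}
In $M_{st}$ and $R_{st}$, the exponential prefactor and the arguments of the second $\Psi$ converge. The arctangent diverges:
\begin{equation}\label{arc}
\frac{\arctan\sqrt{s/t}}{2\pi}=\frac18+\frac{\ii}{4\pi}\ln\frac{2\tau}{a\hbar}+o(1).
\end{equation}
We show that the first $\Psi$ compensates for it. In both cases its arguments $(h,k)$ satisfy
\[
h\sim e^{-3\pi\ii/4}\,\tau^{3/2}\hbar^{-1/2},\qquad h/k=\ii+O(\hbar),\qquad\Re k^2=O(1),\qquad h^2+k^2\to w,
\]
with $w=\kappa$ for $M_{st}$ and $w=-3\kappa$ for $R_{st}$. Writing the error function as an integral, we get
\[
\Psi(h,k)=\frac14\erf h+\frac{hk}{2\pi}\int_0^1\phi(h^2+k^2v^2)\,\dd v .
\]
Here $\erf h\to-1$. In the integral we insert $1=v+(1-v)$. The first part satisfies
\[
2k^2\int_0^1\phi(h^2+k^2v^2)\,v\,\dd v=\Ein(h^2+k^2)-\Ein(h^2)=\Ein(w)-\gamma-\ln\frac{\tau^3}{\hbar}-\frac{\ii\pi}2+o(1).
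\]
For the second part, note that $|\phi(\zeta)|\leq C/(1+|\zeta|)$ when $\Re\zeta$ is bounded. Hence $k^2(1-v)\phi(h^2+k^2v^2)$ is bounded on $[0,1]$. On compact subsets of $(0,1)$ it equals $-(1-e^{-h^2-k^2v^2})/(1+v)+o(1)$. The integral of the oscillating term there tends to zero, by integration by parts. Thus
\[
k^2\int_0^1\phi(h^2+k^2v^2)(1-v)\,\dd v\longrightarrow-\ln2 .
\]
Adding \eqref{arc}, the logarithms of $\hbar$ cancel, and
\[
\frac{\arctan\sqrt{s/t}}{2\pi}+\Psi(h,k)\longrightarrow\frac{\ii}{4\pi}\big(\Ein(w)-\gamma-\ln\kappa\big).
\]
By \eqref{split}, $\SFF_\hbar$ converges uniformly on $[\tau_1,\tau_2]$ to the continuous function
\begin{equation}\label{final}
\frac{\erf\sqrt\kappa}{2\sqrt\pi\,(2a)^{3/2}}+\frac{\tau}{8\pi a}\Big[\Ein(\kappa)-\gamma-\ln\kappa-e^{-4\kappa}\Big(\Ein(-3\kappa)-\gamma-\ln\kappa+4\pi\Im\Psi\big(2\ii\sqrt\kappa,\sqrt\kappa\big)\Big)\Big].
\end{equation}
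By part (i), this function has the same integral as $\SFF^{\rm RMT}$ on every interval. The two are therefore equal.
\end{proof}

As a check, the expansion of \eqref{final} at small $\tau$ is
\[
\frac{\tau}{2\pi a}-\frac{\tau^2}{\sqrt{2\pi a}}-\frac{\gamma+\ln(2a\tau^2)+\frac13}{\pi}\,\tau^3+\frac{8\sqrt{2\pi a}}{3\pi}\,\tau^4+\cdots,
\]
which agrees with the expansion of \eqref{rmt} given in \cite[(1.12)]{WTHUR}.

\begin{thebibliography}{99}
\bibitem{BKY} A.~Blommaert, J.~Kruthoff and S.~Yao. An integrable road to a perturbative plateau. arXiv:2208.13795.
\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022.
\bibitem{CGGO} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto and K.~Osuga. Refined lattice point counting on the moduli space of Klein surfaces. arXiv:2605.09526.
\bibitem{DEHR} G.~Di Ubaldo, A.~Etkin, F.~M.~Haehl and M.~Rozali. Mind the crosscap: $\tau$-scaling in non-orientable gravity and time-reversal-invariant systems. arXiv:2509.20448.
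\bibitem{FJM} P.~J.~Forrester, B.~Jancovici and D.~S.~McAnally. Analytic properties of the structure function for the one-dimensional one-component log-gas. \emph{J. Stat. Phys.} 102, 2001.
\bibitem{GS} V.~Gorin and M.~Shkolnikov. Stochastic Airy semigroup through tridiagonal matrices. \emph{Ann. Probab.} 46, 2018.
\bibitem{JM} T.~Jiang and S.~Matsumoto. Moments of traces of circular beta-ensembles. \emph{Ann. Probab.} 43, 2015.
\bibitem{KO} O.~Kidwai and K.~Osuga. Quantum curves from refined topological recursion: the genus 0 case. \emph{Adv. Math.} 432, 2023.
\bibitem{KS} R.~Killip and M.~Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146, 2009.
\bibitem{Kon} M.~Kontsevich. Intersection theory on the moduli space of curves and the matrix Airy function. \emph{Comm. Math. Phys.} 147, 1992.
\bibitem{LC} M.~La Croix. \emph{The combinatorics of the Jack parameter and the genus series for topological maps}. PhD thesis, University of Waterloo, 2009.
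\bibitem{Mac} I.~G.~Macdonald. \emph{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.
\bibitem{Meh} M.~L.~Mehta. \emph{Random matrices}. Third edition, Elsevier, 2004.
\bibitem{Nak} F.~Nakano. Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble. \emph{J. Stat. Phys.} 156, 2014.
\bibitem{Oko} A.~Okounkov. Generating functions for intersection numbers on moduli spaces of curves. \emph{Int. Math. Res. Not.}, no.~18, 2002.
\bibitem{RRV} J.~Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24, 2011.
\bibitem{SSYY} P.~Saad, D.~Stanford, Z.~Yang and S.~Yao. A convergent genus expansion for the plateau. arXiv:2210.11565.
\bibitem{Sta} D.~Stanford. A Mirzakhani recursion for non-orientable surfaces. arXiv:2303.04049.
\bibitem{TaW} J.~Tall and T.~Weber. Chaos and moduli space volumes in unorientable JT gravity. arXiv:2411.08129.
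\bibitem{TW} C.~A.~Tracy and H.~Widom. Matrix kernels for the Gaussian orthogonal and symplectic ensembles. \emph{Ann. Inst. Fourier} 55, 2005.
\bibitem{VV} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.} 177, 2009.
\bibitem{WLDUR} T.~Weber, M.~Lents, J.~Dieplinger, J.~D.~Urbina and K.~Richter. Topological gravity for arbitrary Dyson index. arXiv:2507.03172.
\bibitem{WTHUR} T.~Weber, J.~Tall, F.~Haneder, J.~D.~Urbina and K.~Richter. Unorientable topological gravity and orthogonal random matrix universality. arXiv:2405.17177.
\bibitem{WF} N.~S.~Witte and P.~J.~Forrester. Loop equation analysis of the circular $\beta$ ensembles. \emph{J. High Energy Phys.}, 2015.
\end{thebibliography}

\end{document}
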